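\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\Pr}{\mathsf{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hp}{\hat p}

\title{Star coloring graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A star coloring of a graph is a proper coloring in which every path on four vertices receives at least three colors. We show that for an absolute constant $c$, the star chromatic number of a graph $G$ with maximum degree $\D\ge2$ satisfies
$$\chi_s(G)\le c\,\frac{\D^{3/2}}{\sqrt{\log\D}}.$$
This matches the lower bound of Fertin, Raspaud and Reed up to the value of $c$, and closes the gap that they left in 2004.
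\end{abstract}

\section{Introduction}

Star colorings go back to Gr\"unbaum \cite{Gr}, and arose independently in the estimation of sparse Hessian matrices \cite{CM}. A proper coloring of a graph $G$ is a \emph{star coloring} if no path on four vertices (induced or not) receives only two colors. Equivalently, any two color classes induce a forest of stars. The least number of colors in such a coloring is the \emph{star chromatic number} $\chi_s(G)$.

The basic extremal problem is to determine how large $\chi_s(G)$ can be in terms of the maximum degree. Following the work of Alon, McDiarmid and Reed \cite{AMR} on acyclic colorings, Fertin, Raspaud and Reed solved it up to a factor $\sqrt{\log\D}$.

\begin{theorem}[\cite{FRR}]\label{thFRR}
Every graph with maximum degree $\D$ has $\chi_s=O(\D^{3/2})$. For large $\D$ there are graphs with maximum degree at most $\D$ and $\chi_s=\Omega(\D^{3/2}/\sqrt{\log\D})$.
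\end{theorem}

The upper bound comes from the local lemma and the lower bound from random graphs. Later work reduced the constant in the upper bound \cite{NPS,EP}, and the best bound that we know of is $2\sqrt2\,\D^{3/2}+\D$, due to Esperet and Parreau \cite{EP}. We prove that the lower bound gives the true order of magnitude.

\begin{theorem}\label{thmain}
There is an absolute constant $c$ such that every graph $G$ with maximum degree $\D\ge2$ satisfies
$$\chi_s(G)\le c\,\frac{\D^{3/2}}{\sqrt{\log\D}}.$$
\end{theorem}

We deduce this from a statement about more general coloring constraints. A \emph{conflict system} on a finite set $V$ consists of a partition of $V$ into \emph{parts}, a graph $J$ on $V$, and a graph $\G$ whose vertices, called \emph{pairs}, are 2-element subsets of $V$. Each pair and each edge of $J$ lies inside a part, and no pair is an edge of $J$. The edges of $\G$ are called \emph{conflicts}, and a conflict is \emph{at} $x\in V$ if one of its pairs contains $x$. A coloring of $V$ is \emph{valid} if it is proper on $J$ and no two adjacent pairs are both monochromatic. The system is \emph{$s$-sparse} if the following hold, with distances measured in $\G$.
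\begin{description}
\item[(S1)] $J$ has maximum degree at most $s$, and there are at most $s^2\log s$ conflicts at each $x\in V$.
\item[(S2)] $\G$ is $K_4$-free.
\item[(S3)] Distinct pairs at distance at most 6 lie in different parts.
\item[(S4)] If distinct pairs $f,f'$ intersect, $e$ is at distance 1 or 2 from $f$, and $e'$ is at distance 1 or 2 from $f'$, then $e$ and $e'$ lie in different parts.
\end{description}

\begin{theorem}\label{thsys}
For all large integers $s$, every $s$-sparse conflict system has a valid coloring with $O(s)$ colors.
\end{theorem}

The local lemma alone would need $O(s\sqrt{\log s})$ colors here.

Our plan is the one that Frieze and Mubayi \cite{FM} used to color simple hypergraphs, which in turn builds on Johansson \cite{Jo} and on Alon, Krivelevich and Sudakov \cite{AKS}. A random partition, with a separate palette for each part, first removes the unwanted local configurations. A semi-random procedure then gains the logarithm. It maintains capped weights that are preserved in expectation, and it uses entropy to show that little weight reaches the cap. Chuet \cite{Ch} recently applied sparse hypergraph coloring to frugal colorings of graphs with a forbidden subgraph.

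Two difficulties arise for star colorings of arbitrary graphs. First, a single monochromatic pair may be expected to take part in about $\log\D$ violations, so there is no useful codegree bound. We therefore put the weights on pairs of vertices, and build color classes from them.

Second, the partition cannot remove the triangles of $\G$. For example, take the line graph of $K_p$ and replace each vertex by an independent set of size $p$. Pairs lying over $\{12,3x\}$, $\{13,2y\}$ and $\{23,1z\}$ are in conflict with one another for all $x,y,z\ge4$, and so neighborhoods in $\G$ have constant density. We show, however, that copies of $K_4$ are rare for every $G$. The effect of the triangles is then canceled by extra random reweightings. Such reweightings go back to Johansson. The idea that a weighted clique-free graph has few triangles unless some reweighting improves it is, as we understand it, the one behind OpenAI's recent proofs \cite{OA1,OA2} of the Ajtai--Erd\H os--Koml\'os--Szemer\'edi and Alon--Krivelevich--Sudakov conjectures, and we claim no credit for it. We do not use the results of those papers. The vertex-by-vertex statement that we need, Lemma \ref{lemmoves}, is proved here from scratch.

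The corresponding gap for acyclic colorings \cite{AMR} is not closed by our argument, since we do not know how to remove the copies of $K_4$ in that setting. We expect the same outcome.

\begin{conjecture}
Graphs with maximum degree $\D$ have acyclic chromatic number $O(\D^{4/3}/(\log\D)^{1/3})$.
\end{conjecture}

Logarithms are natural and implied constants are absolute. Since $\chi_s\le\D^2+1$, we may take $\D$, and with it $s$, as large as we please.

\section{General graphs}

This section derives Theorem \ref{thmain} from Theorem \ref{thsys}. Let $G=(V,E)$ have maximum degree $\D$, and put
$$s=\lceil\D^{1/100}\rceil,\qquad m=\left\lceil\frac{10^3\D^{3/2}}{s\sqrt{\log s}}\right\rceil,\qquad \lambda=\frac{100\D^2}{ms}=\D^{1/2+o(1)}.$$
Join two distinct vertices in a graph $J_0$ if they are adjacent in $G$, or have more than $\lambda$ common neighbors, or are the ends of more than $\D^{1.6}$ walks of length three. The maximum degree of $J_0$ is at most $\D+\D^2/\lambda+\D^{1.4}\le ms/50$.

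The vertices of $\G_0$ are the 2-subsets of $V$ that are not edges of $J_0$. Two of them, $\{a,c\}$ and $\{b,d\}$, are adjacent if $abcd$ is a path in $G$ for some such labeling. There are at most $2\D^3$ conflicts at each vertex, and $\G_0$ has maximum degree at most $2\lambda\D$. Our choices give
\begin{equation}\label{degs}
2\D^3\le 2\cdot10^{-6}m^2s^2\log s,\qquad 2\lambda\D\le2\cdot10^{-4}ms\log s.
\end{equation}
We need two lemmas.

\begin{lemma}\label{lemK4}
For each $v\in V$, there are $O(\D^{4.8}\lambda^2)$ copies of $K_4$ in $\G_0$ in which some pair contains $v$.
\end{lemma}

\begin{lemma}\label{lempart}
There is a partition of $V$ into $m$ parts such that the edges of $J_0$ and the pairs of $\G_0$ that lie inside parts, with all conflicts between these pairs, form an $s$-sparse conflict system.
\end{lemma}

\subsection{Proof of Theorem \ref{thmain}}

Take the system of Lemma \ref{lempart} and a valid coloring of it with $O(s)$ colors. Label each vertex by its part together with its color. This uses $O(ms)=O(\D^{3/2}/\sqrt{\log\D})$ labels, and no edge of $J_0$ has equal labels at its ends. In particular the labeling is proper on $G$. If a path $abcd$ received only two labels, then $\{a,c\}$ and $\{b,d\}$ would be adjacent monochromatic pairs of the system, which is impossible. \qed

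\subsection{Proof of Lemma \ref{lemK4}}

Fix a path for each conflict. If $e,f$ are adjacent, then one vertex of $f$ is an interior vertex of this path, and it is adjacent to both vertices of $e$. Call it the \emph{inner vertex of $f$ towards $e$}. Consider a copy $e_1,\dots,e_4$ of $K_4$ with $v\in e_1$. Call $e_i$ \emph{mixed} if its inner vertices towards the other three pairs are not all the same. Each vertex of a mixed pair is then a common neighbor of one of the other three pairs.

Suppose that $e_4$, say, is mixed. There are $O(\D^3)$ choices for $e_1,e_2$, then $O(\lambda\D)$ for $e_3$, and then $O(\lambda^2)$ for $e_4$. Suppose instead that $e_1$ is mixed. One of the other pairs lies in $N(v)$, which gives $\D^2$ choices. The next two pairs have $O(\lambda^2\D^2)$ choices, and the second vertex of $e_1$ has $O(\lambda)$. Both counts are $O(\D^4\lambda^3)$, which is small enough.

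In the remaining copies we can write $e_i=\{a_i,c_i\}$, where $c_i$ is adjacent to $a_j$ and $c_j$ for all $j\ne i$.

\medskip\noindent{\bf Case 1:} $a_2$ and $a_3$ have at least $\D^{0.8}$ common neighbors.

Choose $c_2$ and the second vertex of $e_1$ in $\D^2$ ways, then $c_3,c_4$ in $\lambda^2$ ways, and then $a_3,a_4$ in $\D^2$ ways. Each possible $a_2$ is the second vertex of at least $\D^{0.8}$ walks of length three from $c_3$ to $a_3$. Since $e_3\notin J_0$, there are at most $\D^{0.8}$ choices for $a_2$.

\medskip\noindent{\bf Case 2:} $a_2$ and $a_3$ have fewer than $\D^{0.8}$ common neighbors.

If $v=c_1$, choose in order $a_2,a_3,a_4\in N(c_1)$, then $c_4\in N(a_2)\cap N(a_3)$, then $c_2,c_3\in N(a_4)\cap N(c_4)$, and finally $a_1\in N(c_2)$. If $v=a_1$, choose $c_4\in N(a_1)$, then $a_2,a_3\in N(c_4)$, then $c_1\in N(a_2)\cap N(a_3)$, then $c_2,c_3\in N(a_1)\cap N(c_1)$, and finally $a_4\in N(c_1)$.

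\medskip Each of these counts is at most $\D^{4.8}\lambda^2$. \qed

\subsection{Local Lemma}

Suppose that independent random variables are indexed by $V$, and that each event $\mathcal A$ in a finite family is determined by the variables in a set $S(\mathcal A)\subseteq V$. If
\begin{equation}\label{LLL}
\sum_{\mathcal A:\,v\in S(\mathcal A)}2^{|S(\mathcal A)|}\Pr(\mathcal A)\le\frac12\qquad\text{for all }v\in V,
\end{equation}
then with positive probability no event occurs. This is the general local lemma \cite{AS} with the numbers $x_{\mathcal A}=2^{|S(\mathcal A)|}\Pr(\mathcal A)$. Indeed, \eqref{LLL} shows that the product of $1-x_{\mathcal B}$ over the events $\mathcal B$ sharing a variable with $\mathcal A$ is at least $2^{-|S(\mathcal A)|}$.

\subsection{Proof of Lemma \ref{lempart}}

Place each vertex in one of $m$ parts, uniformly and independently. A pair is \emph{realized} if it lies inside a part. We forbid four kinds of events, and show that each kind contributes $o(1)$ to the sum in \eqref{LLL}.

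\medskip\noindent{\bf Copies of $K_4$.} Adjacent pairs are disjoint, so a given $K_4$ has all its pairs realized with probability $m^{-4}$. By Lemma \ref{lemK4} the contribution is $O(\D^{4.8}\lambda^2/m^4)=o(1)$. This gives (S2).

\medskip\noindent{\bf Chains.} A \emph{chain} is a sequence of distinct pairs $e_0,\dots,e_k$, $1\le k\le6$, in which consecutive pairs are adjacent, with one possible exception. For at most one index $1\le i\le k-2$, the pairs $e_i,e_{i+1}$ may intersect instead, and we call this a \emph{joint}. A chain \emph{occurs} if all its pairs are realized and $e_0,e_k$ lie in the same part. If no chain occurs, then (S3) holds. So does (S4), because (S3) forces the paths from $f$ to $e$ and from $f'$ to $e'$ to have no pair in common.

In a shortest occurring chain, two pairs lie in different parts unless they are the two ends or form the joint. Otherwise the segment between them would be a shorter occurring chain, after dropping an end pair if that pair belongs to the joint. It is therefore enough to forbid the chains whose pairs are disjoint apart from these two exceptions. Such a chain occurs with probability $m^{-k-2}$ if its ends are disjoint, and $m^{-k-1}$ if they intersect.

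To count the chains containing $v$, first reveal a conflict of the chain at $v$. Then repeatedly reveal a neighbor of a known pair or, when crossing the joint, a conflict at a vertex of a known pair. By \eqref{degs}, a step that reveals $j\in\{1,2\}$ pairs has at most $(ms\log s)^j$ choices. So chains with disjoint ends contribute $O((s\log s)^7/m)$.

If the ends intersect, then $k\ge2$, and we can arrange that the last step reveals one end when the other is already known. This fixes one more vertex in advance, up to two choices. If the last step reveals one pair, it now has $O(\D)$ choices, as every vertex of a pair has a neighbor in each adjacent pair. If it reveals a conflict, it has $O(\D^2)$ choices, as two vertices of the path are known. So these chains contribute $O((s\log s)^7\D/m)=o(1)$.

\medskip\noindent{\bf Degrees in $J$.} For each $x$ and each set of $s$ neighbors of $x$ in $J_0$, forbid that they all lie in the part of $x$. For fixed $x$ the probabilities sum to at most $(ms/50)^sm^{-s}/s!\le(3/50)^s$. Each event involves $s+1$ vertices, and a given $v$ is involved for $\D^{O(1)}$ choices of $x$. The contribution is $o(1)$.

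\medskip\noindent{\bf Numbers of conflicts.} Fix $x$. List the conflicts $fg$ with $x\in f$, grouped according to $f$, and deal them cyclically into $\lfloor s\log s\rfloor$ buckets. If a bucket contains $n_f$ conflicts of $f$, then \eqref{degs} gives $n_f\le m/100$ and $\sum_fn_f\le10^{-5}m^2s$. Take $s$ conflicts $f_ig_i$ from one bucket such that the $g_i$ are disjoint from each other and from all the $f_j$. We forbid that all these pairs are realized. This has probability $m^{-s-j}$, where $j$ is the number of distinct $f_i$. For one bucket the probabilities sum to at most
$$100^{-s}\prod_f\left(1+\frac{(1+100/m)^{n_f}-1}{m}\right)\le100^{-s}\exp\Big(\sum_f\frac{200n_f}{m^2}\Big)\le\Big(\frac3{100}\Big)^s.$$
Each event involves at most $3s+1$ vertices, so the contribution is $\D^{O(1)}(24/100)^s=o(1)$.

\medskip Choose a partition that avoids all these events. By (S3) and (S4), in the realized conflicts $fg$ with $x\in f$, the pairs $g$ lie in different parts from each other and from $x$. Hence each bucket contains fewer than $s$ realized conflicts, and (S1) holds. \qed

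\section{Sparse conflict systems}

We now prove Theorem \ref{thsys}. At most $s$ pairs containing a given vertex have degree more than $s\log s$ in $\G$. Delete all such pairs from $\G$ and add them to $J$. This preserves (S2)--(S4), and it suffices to color the new system. So from now on
$$\D(J)\le2s,\qquad\D(\G)\le s\log s.$$
We also delete the isolated pairs. Let $F$ be the graph on $V$ whose edges are the pairs and the edges of $J$. We write $f\sim g$ for adjacency in $\G$.

\subsection{Parameters for the problem}

Put
$$\La=s^{1/1000},\qquad\theta=\La^{-13},\qquad\eta=10^{-5},\qquad C_1=10^6,\qquad\beta=1200(C_1+3),\qquad\sigma=\frac{12\theta}\beta.$$
We color in rounds $t=0,1,\dots,t_0-1$. In round $t$ the color classes have density about
$$\alpha=\alpha_t=\frac{\eta}{\beta s}\Big(1+\frac\theta{10}\Big)^t,$$
and $t_0$ is the first $t$ with $\alpha_t\ge(\log s)/s$. Thus $t_0\le\La^{14}$ and $\alpha\le2(\log s)/s$.

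Let $U$ be the set of uncolored vertices. Each pair $f$ carries a number $M_f\in\{0\}\cup[1,4\La^2]$, initially 1. If $xy$ is not a pair, and also if $x=y$, we set $M_{xy}=1$. Let $R_{xy}=M_{xy}-1$, and let $R_x$ be the vector $(R_{xy})_{y\in V}$.

A pair $f\subseteq U$ is \emph{dead} if $M_f=0$, \emph{live} if $1\le M_f\le\La$, and \emph{barred} if $M_f>\La$. Edges of $J$ are also called barred. For live $f$ define
$$w_f=\beta\alpha M_f,\qquad L(f)=\sum_{g\sim f,\ g\text{ live}}w_g.$$
Note that $L(f)\le\beta\alpha\La s\log s\le\La^2$. Let $\psi(M)=M\log M-M+1\ge0$. For $x,y\in U$ the \emph{potential} is
$$\phi(xy)=\begin{cases}\psi(M_{xy})+M_{xy}L(xy)&xy\text{ is a live pair},\\ \log s&xy\in J,\\ \psi(M_{xy})&\text{otherwise.}\end{cases}$$
We will use that $\psi(0)=1$, that $\psi(M)\le(M-1)^2$, and that
\begin{equation}\label{psi}
\psi(M)\ge\frac{(M-1)^2}{8\La^2}\quad(M\le4\La^2),\qquad\psi(M)\ge\frac{M\log s}{2000}\quad(M>\La).
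\end{equation}
If $Y\ge0$ has mean 1, then $\E\psi(MY)=\psi(M)+M\,\E(Y\log Y)$. The last expectation is additive over independent factors of mean 1.

\subsection{Invariants}

At the start of round $t$, all distinct $x,z\in U$ will satisfy
\begin{align}
\sum_{y\in U}\phi(xy)&\le\Phi:=\frac{\eta\log s}\alpha,\label{I1}\\
\|R_x\|^2&\le t\La^3s,\label{I2}\\
|\langle R_x,R_z\rangle|&\le ts^{0.6}.\label{I3}
\end{align}
Here $\eta s/2\le\Phi\le\beta s\log s$. For $t=0$ we have $R_x=0$, and the sum in \eqref{I1} is at most $\beta\alpha s^2\log s+2s\log s\le\beta s\log s=\Phi$.

\subsection{Color classes and moves}

The procedure has two ingredients, whose proofs are postponed to Sections \ref{secclass} and \ref{secmoves}. The first turns the numbers $M_f$ into a color class.

\begin{lemma}\label{lemclass}
If \eqref{I1}--\eqref{I3} hold, then there is a random set $I\subseteq U$ with these properties.
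\begin{description}
\item[(a)] $\alpha/2\le\Pr(x\in I)\le\alpha\La$ and $\Pr(x,y\in I)\le\alpha^2\La^2$ for all distinct $x,y\in U$.
\item[(b)] $I$ contains no dead or barred edge of $F$, and $\Pr(f\subseteq I)\le6\alpha^2M_f$ for every pair $f$.
\item[(c)] $I$ is determined by independent variables attached to the vertices. The event $x\in I$ depends only on the variables within distance $2\La^3$ of $x$ in $F$.
\end{description}
\end{lemma}

By (c), the intersections of $I$ with different parts are independent.

The second ingredient deals with triangles. Consider any graph with positive vertex weights $w_f$. Write $w(S)$ for the weight of a set $S$, let $L(f)=w(N(f))$, and let
$$T(f)=\sum_{g\in N(f)}w_g\,w(N(f)\cap N(g)).$$
A \emph{move} is a triple $\mm=(A,B,\pi)$ in which $A$ and $B$ are disjoint vertex sets contained in a common ball of radius 2, the set $A$ is independent, and $0<\pi\le1/2$. Its \emph{cost} and \emph{gain} at $f$ are
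$$c_\mm(f)=\begin{cases}\log(1/\pi)&f\in A,\\2\pi(1+w(B))&f\in B,\end{cases}\qquad
\gamma_\mm(f)=\begin{cases}w(N(f)\cap B)&f\in A,\\w(N(f)\cap A)&f\in B,\end{cases}$$
and both vanish outside $A\cup B$.

\begin{lemma}\label{lemmoves}
Let $L_0\ge4$. Suppose that a finite $K_4$-free graph has weights with $\exp(-L_0)\le w_f\le1$ and $L(f)\le L_0$ for all $f$. Then there are finitely many moves $\mm$ and rates $r_\mm>0$ such that every $f$ satisfies
$$T(f)+\sum_\mm r_\mm\big(c_\mm(f)-\gamma_\mm(f)\big)\le C_1L(f),\qquad\sum_\mm r_\mm c_\mm(f)\le18L_0^2.$$
\end{lemma}

In each round we apply this to the subgraph of $\G$ induced by the live pairs, with $L_0=\La^2$. A move is \emph{performed} by generating random multipliers as follows.
\begin{itemize}
\item Suppose that $\pi\ge1/(2\La)$. With probability $\pi$ the multiplier is $1/\pi$ on $A$ and 0 on $B$. Otherwise it is 0 on $A$ and $1/(1-\pi)$ on $B$. The move \emph{touches} $A\cup B$.
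\item Suppose that $\pi<1/(2\La)$. With probability $1/(2\La)$ the multiplier is $2\La$ on $A$, and otherwise it is 0 on $A$. The move touches only $A$.
\end{itemize}
Untouched pairs get the multiplier 1, so all multipliers have mean 1. A move costs at least $1/\La$ at any pair that it touches. Hence the moves touching a given pair have total rate at most $18\La^5$.

\subsection{Coloring Procedure}

A round consists of the following steps. Primes denote values for the next round.

\begin{description}
\item[Sample.] Let $N=\lceil\theta/\alpha\rceil$, and take independent copies $I_1,\dots,I_N$ of the set in Lemma \ref{lemclass}. A pair $e$ \emph{fires} if it is contained in some $I_j$. Only live pairs can fire, and $e$ does so with probability
$$q_e\le6N\alpha^2M_e\le\sigma w_e.$$
A live pair is \emph{threatened} if one of its neighbors fires.

\item[Color.] \emph{Trim} each $I_j$ by removing all vertices that belong to a threatened pair contained in $I_j$. Take $N$ new colors. A vertex that lies in a trimmed set receives the color of the first such set.

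\item[Perform moves.] Independently activate each move that touches some pair, with probability $\sigma r_\mm$, and perform the activated moves independently. For live $f$, let $Y_f$ be the multiplier of $f$ in the first activated move that touches it, in a fixed order of the moves. If there is none, let $Y_f=1$.

\item[Update.] For each pair $f$ that was live at the start of the round, let
$$X_f=\prod_{e\sim f,\ e\text{ live}}\frac{1[e\text{ does not fire}]}{1-q_e},\qquad M'_f=M_fX_fY_f.$$
All other numbers $M_f$ are unchanged.
\end{description}

We have $X_f\in\{0\}\cup[1,2]$ and $Y_f\in\{0\}\cup[1,2\La]$. Thus $M'_f$ is either 0 or in $[M_f,4\La^2]$. By (S3) the neighbors of $f$ lie in different parts, so they fire independently, and $\E M'_f=M_f$.

\subsection{Correctness of the coloring}

Different rounds use different colors. So a pair that is ever monochromatic lies in a trimmed set of some round. In that round it is live, it fires, and it is not threatened. Hence none of its neighbors becomes monochromatic in the same round. Moreover none of its neighbors is live afterwards, so none becomes monochromatic in a later round. No edge of $J$ lies in any $I_j$. Therefore the partial coloring is valid, and no live pair is adjacent to a monochromatic pair.

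The rounds use at most $\sum_t2\theta/\alpha_t=O(s)$ colors. Suppose that \eqref{I1} holds for $t=t_0$, when $\Phi\le s$. Dead and barred edges have potential at least 1, so each $x\in U$ lies in at most $s$ of them inside $U$. Also there are at most $s/(\beta\alpha)\le s^2$ conflicts at $x$ between live pairs. Color $U$ uniformly at random with $20s$ new colors. Forbid monochromatic dead or barred edges, and forbid conflicts between two monochromatic live pairs. The sum in \eqref{LLL} is at most $4/20+16/400<1/2$, so we obtain a valid coloring of $V$. It remains to maintain the invariants.

\subsection{Dynamics}

We first bound the new potential by a quantity with convenient independence properties. Let $\bar Y_f=Y_f1[Y_f<2\La]$. For adjacent live $f,g$, let $X_g^f$ be the product $X_g$ with $1[f\text{ does not fire}]$ replaced by 1. For live $f$ put
$$\phi^*(f)=\psi(M'_f)+M_f\sum_{g\sim f,\ g\text{ live}}w_g\,X_fX_g^f\,\bar Y_f\bar Y_g,$$
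and put $\phi^*=\phi$ in all other cases. A pair with $Y_f\ge2\La$ ceases to be live. It follows that $\phi'\le(1+\theta/10)\phi^*$ inside $U'$, where the factor accounts for the change in $\alpha$. Also $0\le\phi^*\le\La^6$.

We will find an outcome of the round in which all distinct $x,z\in U$ satisfy
\begin{gather}
\sum_{y\in U}\phi^*(xy)\le(1+\theta/50)\Phi,\label{D1}\\
\text{at most $\theta\La^2s$ threatened pairs contain $x$},\label{D2}\\
\sum_{y\in U'}\phi^*(xy)\le(1-\theta/3)\Phi,\label{D3}\\
|\langle R'_x,R'_z\rangle-\langle R_x,R_z\rangle|\le s^{0.6}.\label{D4}
\end{gather}

\subsection{\eqref{D1}--\eqref{D4} imply \eqref{I1}--\eqref{I3}}

\noindent{\bf Property \eqref{I1}:} This follows from \eqref{D3}, since $(1+\theta/10)(1-\theta/3)\Phi\le\Phi/(1+\theta/10)=\Phi'$.

\smallskip\noindent{\bf Property \eqref{I2}:} Only entries $R_{xy}$ with $y\in U$ change. By \eqref{psi} and \eqref{D1}, the squares of their new values sum to at most $16\La^2\Phi\le\La^3s$.

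\smallskip\noindent{\bf Property \eqref{I3}:} This is immediate from \eqref{D4}.

\subsection{Verification of Dynamics}

Join two vertices of $V$ if they are adjacent in $F$ or belong to adjacent pairs. This graph has maximum degree at most $s^3$. The event \eqref{D4} is certain unless $x$ and $z$ have a common neighbor in $F$. By Lemma \ref{lemclass}(c), each of the other events depends only on vertex variables and moves within distance $O(\La^3)$ of $x$ in this graph. So each event shares variables with at most $s^{O(\La^3)}$ others. By the symmetric local lemma it suffices to show that each fails with probability at most $\exp(-s^{0.09})$.

\subsubsection{Dependencies}

Group the randomness into independent \emph{sources}. There is one source for each part, consisting of its intersections with $I_1,\dots,I_N$, and one for each move.

For live $f$, both $M'_f$ and $\phi^*(f)$, as well as the event that $f$ is threatened, are determined by two things. These are the firing of pairs at distance 1 or 2 from $f$, and the moves that touch $f$ or a neighbor of $f$. Distinct pairs $f,f'$ containing $x$ are at distance at least 7 by (S3), so no move is relevant to both. By (S4) no part is relevant to both. By (S3) the part of $x$ is relevant to neither. Thus:
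\begin{quote}
$(\ast)$\quad Distinct pairs containing $x$ depend on disjoint sets of sources, none of which is the part of $x$.
\end{quote}

Suppose that $Z=\sum Z_i$, that each source affects at most two of the $Z_i$, and that $|Z_i|\le\La^6$ and $\sum\E|Z_i|\le\La^6s$. Finner's inequality \cite{Fi} gives $\E\exp(\xi Z)\le\prod_i(\E\exp(2\xi Z_i))^{1/2}$ for real $\xi$. Hence Bernstein's inequality holds with its exponent halved, and
\begin{equation}\label{conc}
\Pr(|Z-\E Z|\ge s^{0.6})\le2\exp\left(-\frac{s^{1.2}}{4\La^6(\La^6s+s^{0.6})}\right)\le\exp(-s^{0.1}).
\end{equation}

\subsubsection{Proof of \eqref{D1}}

Fix a live pair $f$. All neighborhoods below are taken among the live pairs. First,
\begin{equation}\label{entX}
\E(X_f\log X_f)=\sum_{e\sim f}\log\frac1{1-q_e}\le2\sigma L(f).
\end{equation}
Let $g\sim f$. The pairs in $N(f)\cup N(g)$ fire independently by (S3). Since $\sigma\La^4=o(1)$ and $q_f=o(\sigma)$,
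\begin{equation}\label{corX}
\E(X_fX_g^f)=\frac1{1-q_f}\prod_{e\in N(f)\cap N(g)}\frac1{1-q_e}\le1+\sigma w(N(f)\cap N(g))+o(\sigma).
\end{equation}

Now consider the moves. Let $h_\mm(f)$ be $\log(1/\pi)$ on $A$, be $2\pi$ on $B$, and be 0 elsewhere. From the two ways of performing a move we get
\begin{equation}\label{entY}
\E(Y_f\log Y_f)\le\sigma\sum_\mm r_\mm h_\mm(f).
\end{equation}
Let $\kappa_\mm(f,g)$ be $-1$ if one of $f,g$ is in $A$ and the other in $B$, be $2\pi$ if both are in $B$, and be 0 otherwise. They cannot both be in $A$. If $\mm$ is the only activated move touching $f$ or $g$, then the conditional mean of $\bar Y_f\bar Y_g$ is at most $1+\kappa_\mm(f,g)$. This includes the case $\pi<1/(2\La)$, in which $\bar Y$ vanishes on $A$. Moves that touch neither pair have $\kappa_\mm(f,g)\ge0$. The activation probabilities of the moves touching $f$ or $g$ sum to $O(\sigma\La^5)$, and $\bar Y_f\bar Y_g\le4\La^2$. So multiple activations cause an error of $O(\sigma^2\La^{12})=o(\sigma)$, and
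\begin{equation}\label{corY}
\E(\bar Y_f\bar Y_g)\le1+\sigma\sum_\mm r_\mm\kappa_\mm(f,g)+o(\sigma).
\end{equation}

The $X$'s are independent of the $Y$'s. The two expectations in \eqref{corX} and \eqref{corY} are $1+O(\sigma\La^2)$ and $1+O(\sigma\La^5)$, so the cross term in their product is $o(\sigma)$. By the definitions of cost and gain,
$$h_\mm(f)+\sum_{g\sim f}w_g\kappa_\mm(f,g)\le c_\mm(f)-\gamma_\mm(f).$$
Combining this with \eqref{entX}--\eqref{corY} and Lemma \ref{lemmoves} gives
\begin{align*}
\E\phi^*(f)-\phi(f)&\le\sigma M_f\Big(3L(f)+T(f)+\sum_\mm r_\mm(c_\mm(f)-\gamma_\mm(f))\Big)\\
&\le(C_1+3)\sigma M_fL(f)\le\frac\theta{100}\phi(f).
\end{align*}
Thus the sum in \eqref{D1} has mean at most $(1+\theta/100)\Phi$. Its terms are independent by $(\ast)$, and $s^{0.6}=o(\theta\Phi)$. Now apply \eqref{conc}.

\subsubsection{Proof of \eqref{D2}}

There are at most $s^2\log s$ conflicts at $x$, and every pair fires with probability at most $12\theta\alpha\La$. So the expected number of threatened pairs containing $x$ is at most $\theta\La^2s/2$. Apply $(\ast)$ and \eqref{conc}.

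\subsubsection{Proof of \eqref{D3}}

Condition on all sources except the part of $x$. By $(\ast)$ this fixes the numbers $\phi^*(xy)$ and the threatened pairs in that part. Outside an event of probability at most $s^4\exp(-s^{0.1})$, we have \eqref{D1} at $x$ and \eqref{D2} at all neighbors of $x$ in $F[U]$. Assume that this is so.

Write $W(S)=\sum_{y\in S}\phi^*(xy)$ and $W=W(U)$. By Lemma \ref{lemclass}, a vertex $y$ with $\phi^*(xy)>0$ lies in the trimmed set $I_j$ with probability at least
$$\alpha/2-6\alpha^2\La\cdot\theta\La^2s\ge0.45\alpha.$$
Moreover, before trimming,
$$\E\,W(I_j)^2\le\alpha\La^7W+\alpha^2\La^2W^2\le2\alpha\La^7W.$$
Let $\tilde I_j$ be the trimmed set if $W(I_j)\le s^{0.1}$, and let it be empty otherwise. Then
$$\E\,W(\tilde I_j)\ge0.45\alpha W-2\alpha\La^7Ws^{-0.1}\ge0.44\alpha W.$$
Within the part of $x$ the sets $\tilde I_j$ are independent and identically distributed. A vertex lies in each with probability at most $\alpha\La$, and $N\alpha\La=o(1)$. Hence $\E\,W(\bigcup_j\tilde I_j)\ge0.4\theta W$.

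Changing one set changes $W(\bigcup_j\tilde I_j)$ by at most $s^{0.1}$, and $N\le s$. By the bounded differences inequality \cite{McD}, this quantity is at least $0.4\theta W-s^{0.8}$ with probability at least $1-\exp(-s^{0.4})$. All vertices of the union are colored, so in that case
$$W(U')\le(1-0.4\theta)(1+\theta/50)\Phi+s^{0.8}\le(1-\theta/3)\Phi.$$

\subsubsection{Proof of \eqref{D4}}

For $y\ne x,z$ let $Z_y=R'_{xy}R'_{zy}-R_{xy}R_{zy}$. By $(\ast)$ at $y$, the numbers $M'_{xy}$ and $M'_{zy}$ are independent, so $\E Z_y=0$. By $(\ast)$ at $x$ and at $z$, each source affects at most two of the $Z_y$. Also
$$|Z_y|\le4\La^2\big(|M'_{xy}-M_{xy}|+|M'_{zy}-M_{zy}|\big)\le\La^6.$$
For live $f$, the number $M'_f$ has mean $M_f$ and is either 0 or at least $M_f$. Therefore
$$\E|M'_f-M_f|=2M_f\Pr(M'_f=0)\le2\La\,\E\phi^*(f).$$
It follows that $\sum_y\E|Z_y|\le32\La^3\Phi\le\La^6s$, and \eqref{conc} applies.

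\subsection{Proof of Lemma \ref{lemclass}}\label{secclass}

Let $k=\lceil\La^3\rceil$ and $\hp=\alpha\La$. We run $k$ steps, numbered $0,\dots,k-1$. Each $x\in U$ has a weight $\tilde p_i(x)$, with $\tilde p_0(x)=\alpha$. The vertex is \emph{frozen} once its weight exceeds $\hp$, and the weight then never changes. Let $p_i(x)$ be 0 if $x$ is frozen and $\tilde p_i(x)$ otherwise.

In step $i$, \emph{select} each $z\in U$ independently with probability $\tau_z=p_i(z)/k$. Put $\nu_z=\tau_z/(1-\tau_z)$. For unfrozen $x$ let
$$\tilde p_{i+1}(x)=\tilde p_i(x)\prod_{z\in U}\mu_{xz},\qquad\mu_{xz}=\begin{cases}M_{xz}&z\text{ is selected},\\1-\nu_zR_{xz}&\text{otherwise.}\end{cases}$$
The factors are nonnegative, and given the past they are independent for different $z$. Direct calculation gives
\begin{equation}\label{mu}
\E\mu_{xz}=1,\qquad\E(\mu_{xz}\mu_{yz})=1+\nu_zR_{xz}R_{yz},\qquad\E\psi(\mu_{xz})\le\tau_z\psi(M_{xz})+\nu_z^2R_{xz}^2.
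\end{equation}
So $\tilde p_i(x)$ is a martingale and $p_i(x)$ is a supermartingale.

\medskip\noindent{\bf Correlations.} Call distinct $x,y\in U$ \emph{exceptional} in step $i$ if $\sum_{z\in U}\nu_zR_{xz}R_{yz}>1/k$. Fix $x$, and let $S$ be the set of such $y$. Let $v$ be the vector with entries $k\nu_zR_{xz}$ on $U$ and 0 elsewhere. By \eqref{I2}, $\|v\|^2\le4\hp^2\La^{17}s\le\La^{20}/s$. By Cauchy--Schwarz, \eqref{I2} and \eqref{I3},
$$|S|^2\le\Big\langle v,\sum_{y\in S}R_y\Big\rangle^2\le\frac{\La^{20}}s\big(|S|\La^{17}s+|S|^2s^{2/3}\big).$$
Hence $|S|\le2\La^{37}$. If $\varepsilon_{xy}$ is the probability that $x,y$ are exceptional in some step, then
\begin{equation}\label{exc}
\sum_y\varepsilon_{xy}\le\La^{41}.
\end{equation}
Let $\mathcal G_i$ be the event that $x,y$ are not exceptional before step $i$. By \eqref{mu}, a step in which they are not exceptional multiplies the expectation of $p(x)p(y)$ by at most $\exp(1/k)$. Thus
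\begin{equation}\label{prod}
\E\big(1[\mathcal G_i]\,p_i(x)p_i(y)\big)\le3\alpha^2.
\end{equation}

Let $P_{xy}$ be the probability that both $x$ and $y$ are selected at some time. For $i<j$, the probability that $\mathcal G_i$ holds, $y$ is selected in step $i$, and $x$ is selected in step $j$, is at most $3\alpha^2M_{xy}/k^2$. This follows from \eqref{prod}, since selecting $y$ contributes the factor $M_{xy}$ to the weight of $x$. For $i=j$ the bound is $3\alpha^2/k^2$. With $\mathcal G_i$ replaced by its complement, either probability is at most $\varepsilon_{xy}\hp^2/k^2$. Summing over the steps,
\begin{equation}\label{Pxy}
P_{xy}\le3\alpha^2\max\{M_{xy},1/k\}+\hp^2\varepsilon_{xy}.
\end{equation}

\medskip\noindent{\bf Frozen weight.} By \eqref{mu}, \eqref{prod}, \eqref{exc}, \eqref{I1} and \eqref{I2},
\begin{align*}
\E\,\alpha\psi(\tilde p_k(x)/\alpha)&=\sum_i\E\Big(p_i(x)\sum_z\psi(\mu_{xz})\Big)\\
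&\le\sum_{z\in U}\psi(M_{xz})(3\alpha^2+\hp^2\varepsilon_{xz})+4\hp^3\|R_x\|^2\le(3\eta\log s+o(1))\alpha.
\end{align*}
The second inequality in \eqref{psi} now shows that
$$\E\big(\tilde p_k(x)1[x\text{ is frozen}]\big)\le(6000\eta+o(1))\alpha=(0.06+o(1))\alpha.$$
So $\E p_i(x)\ge0.93\alpha$ for all $i$. The probability that $x$ is selected at some time is therefore at least $0.93\alpha-\hp^2\ge0.9\alpha$.

\medskip\noindent{\bf The class.} Call an edge $xy$ of $F[U]$ \emph{unsafe} if it is barred, or dead, or has $P_{xy}>6\alpha^2M_{xy}$. This is a deterministic property. Let $I$ consist of the selected vertices that are not joined to a selected vertex by an unsafe edge. Then (b), (c) and the upper bounds in (a) hold by construction.

For the lower bound, fix $x$. By \eqref{I1} and \eqref{psi}, the numbers $M_{xy}$ on barred edges sum to at most $2000\eta/\alpha$, and at most $\Phi$ edges at $x$ are dead. Every other unsafe edge has $P_{xy}\le2\hp^2\varepsilon_{xy}$ by \eqref{Pxy}. Hence
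$$\sum_{y:\,xy\text{ unsafe}}P_{xy}\le6000\eta\alpha+\frac{3\alpha^2\Phi}k+2\hp^2\La^{41}=(0.06+o(1))\alpha,$$
and $\Pr(x\in I)\ge\alpha/2$. \qed

\subsection{Proof of Lemma \ref{lemmoves}}\label{secmoves}

We begin with the dual statement.

\begin{lemma}\label{lemdual}
Let a finite $K_4$-free graph have positive weights $w_f$, and let $a_f>0$ for all $f$. Suppose that every move satisfies
\begin{equation}\label{stable}
\sum_fa_fw_f\gamma_\mm(f)\le2\sum_fa_fw_fc_\mm(f).
\end{equation}
Then $\sum_fa_fw_fT(f)\le2\exp(13)\sum_fa_fw_fL(f)$.
\end{lemma}

\begin{proof}
Give an edge $fg$ the mass $(a_f+a_g)w_fw_g$, and give a triangle $efg$ the mass $(a_e+a_f+a_g)w_ew_fw_g$. Put $\mu=\exp(13)$. The claim is that the total mass of the triangles is at most $\mu$ times that of the edges. Suppose not. Repeatedly delete any edge for which the remaining triangles through it have less than $\mu$ times its mass. Some triangle survives.

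Let $P$ be the distribution on ordered surviving triangles that is proportional to mass. It is symmetric in its three coordinates. With $\rho(f,g)=(1+a_g/a_f)w_g$, its conditional probabilities satisfy
\begin{equation}\label{cond}
P(g\mid e,f)\le\frac{(a_e+a_f+a_g)w_g}{\mu(a_e+a_f)}\le\frac{\rho(f,g)}\mu.
\end{equation}

\smallskip\noindent{\bf A strip of triangles.} Choose $(u,v,f)$ from $P$, then $z$ from $P(\cdot\mid v,f)$, and then $g$ from $P(\cdot\mid f,z)$. Each of $(u,v,f)$, $(v,f,z)$ and $(f,z,g)$ has law $P$. Write $H$ for Shannon entropy and $\mathrm I$ for mutual information, and put
$$D=H(g\mid v,f)-H(g\mid f,z).$$
The quadruples $(u,v,f,z)$ and $(v,f,z,g)$ have the same law, and this law is unchanged when the two middle entries are swapped. So $H(z\mid u,v)=H(g\mid v,f)=H(g\mid v,z)$. It follows that
\begin{align}
\mathrm I(f;z,g\mid u,v)&=\mathrm I(f;z\mid u,v)+\mathrm I(f;g\mid u,v,z)\nonumber\\
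&\le\big(H(z\mid u,v)-H(z\mid v,f)\big)+\big(H(g\mid v,z)-H(g\mid f,z)\big)=2D.\label{info}
\end{align}

Let $Q$ denote probability conditional on $(u,v)$. Define the random variables
$$Z=\log\frac{\rho(f,g)}{Q(g\mid f)},\qquad b=\log\frac{a_fw_f}{Q(f)},\qquad b'=\log\frac{a_gw_g}{Q(g)},\qquad h=\log\frac{w_g}{Q(g)},$$
and $K^*=\max\{1,b'-b,h\}$. The number $Q(g\mid f)$ is an average of numbers $P(g\mid f,z)$, so \eqref{cond} gives $Z\ge13$. Also $H(g\mid u,v,f)=H(g\mid v,f)$, so \eqref{cond} gives
\begin{equation}\label{ZD}
\E Z=\E\log\rho(f,g)+H(g\mid v,f)\ge13+D.
\end{equation}

\smallskip\noindent{\bf The size of $K^*$.} If $\E\exp(\xi)\le1$, then the positive part $\xi_+$ has mean at most 1. Applying \eqref{cond} with $f$ and $g$ exchanged,
$$b'-b=Z+\log\frac{Q(f\mid g)}{\rho(g,f)}\le Z+\log\frac{Q(f\mid g)}{Q(f\mid z,g)}+\log\frac{Q(f\mid z,g)}{P(f\mid z,g)}.$$
The first logarithm on the right has positive part of mean at most 1. The second has negative part of mean at most 1. Its mean is
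$$H(f\mid z,g)-H(f\mid u,v,z,g)=\mathrm I(f;z,g\mid u,v),$$
because $H(f\mid z,g)=H(f\mid u,v)$. By \eqref{info}, $\E(b'-b)_+\le\E Z+2D+2$.

Similarly $h\le Z+\log(Q(g\mid f)/Q(g))$. This logarithm has mean $\mathrm I(f;g\mid u,v)\le2D$ and negative part of mean at most 1, so $\E h_+\le\E Z+2D+1$. With \eqref{ZD} we obtain
\begin{equation}\label{Kstar}
\E K^*\le6\,\E Z+4.
\end{equation}

\smallskip\noindent{\bf Applying the hypothesis.} Fix $(u,v)$ and $K\ge1$. For real $\ell$, let $A_\ell$ be the set of possible values of $f$ with $b\le\ell$. Let $B_\ell$ be the set of possible values of $g$ with $b'\le\ell+K$ and $h\le K$. All possible values of $f$ lie in $N(u)\cap N(v)$, which is independent because there is no $K_4$. Every possible value of $g$ has a neighbor in this set, and so lies outside it. Thus $(A_\ell,B_\ell,\exp(-2K))$ is a move inside the ball of radius 2 about $v$. Moreover $w(B_\ell)\le\exp(K)$.

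The edge $fg$ has mass $Q(f,g)\exp(Z+b)$. So \eqref{stable} gives
$$\E_Q\big(\exp(Z+b)1[b\le\ell,\ K^*\le K]\big)\le4K\sum_{f\in A_\ell}a_fw_f+4\exp(-2K)(1+\exp(K))\sum_{g\in B_\ell}a_gw_g.$$
The two sums on the right are at most $\E_Q(\exp(b)1[b\le\ell])$ and $\E_Q(\exp(b')1[b'\le\ell+K])$. Multiply by $\exp(-\ell)$ and integrate over the real line. These two expressions contribute 1 and $\exp(K)$. Averaging over $(u,v)$, we get
$$\E\big(\exp(Z)1[K^*\le K]\big)\le4K+6\le10K.$$
Splitting the range of $K^*$ dyadically,
$$\E\big(\exp(Z)/(K^*)^2\big)\le\sum_{j\ge0}4^{-j}\cdot10\cdot2^{j+1}=40.$$
Jensen's inequality and \eqref{Kstar} now yield $\E Z\le\log40+2\log(6\,\E Z+4)$. This is false for $\E Z\ge13$, and the lemma follows.
\end{proof}

We return to Lemma \ref{lemmoves}. Isolated vertices may be deleted, so assume that $L(f)>0$ for all $f$. Consider the convex cone generated by the vectors $(c_\mm-\gamma_\mm,\,c_\mm)$. We want it to meet the open convex set
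$$\{(y,y'):\ y_f<C_1L(f)-T(f)\text{ and }y'_f<18L_0^2\text{ for all }f\}.$$
Suppose that it does not. A separating hyperplane gives numbers $a_f,a'_f\ge0$, not all zero, such that
\begin{align}
\sum_fa_fw_f\gamma_\mm(f)&\le\sum_f(a_f+a'_f)w_fc_\mm(f)\qquad\text{for every move }\mm,\label{sep1}\\
\sum_fa_fw_fT(f)&\ge C_1\sum_fa_fw_fL(f)+18L_0^2\sum_fa'_fw_f.\label{sep2}
\end{align}
Let $S=\{f:a'_f\ge a_f\}$. We split the left side of \eqref{sep2} into three pieces.

First, the graph with $S$ deleted satisfies \eqref{stable}, by \eqref{sep1}. So the triangles that avoid $S$ contribute at most $2\exp(13)\sum_fa_fw_fL(f)$.

Second, the terms with $f\in S$ contribute at most $L_0^2\sum_fa'_fw_f$.

Third, what remains is at most $2L_0\sum_{e\in S}w_e\Sigma_e$, where $\Sigma_e=\sum_{f\in N(e)\setminus S}a_fw_f$. Apply \eqref{sep1} with $A=\{e\}$, $B=N(e)\setminus S$ and $\pi=w_e/(8(1+L_0))$. Since $\log(1/\pi)\le2L_0$, we get
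$$w_e\Sigma_e\le4L_0a'_ew_e+\tfrac12w_e\Sigma_e.$$
Thus $\Sigma_e\le8L_0a'_e$, and this piece is at most $16L_0^2\sum_ea'_ew_e$.

Altogether,
$$\sum_fa_fw_fT(f)\le2\exp(13)\sum_fa_fw_fL(f)+17L_0^2\sum_fa'_fw_f.$$
Since $2\exp(13)<C_1$, this contradicts \eqref{sep2}. This proves Lemma \ref{lemmoves}, and with it Theorems \ref{thsys} and \ref{thmain}. \qed

\end{document}
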